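# A Short Proof of the Third-Order Asymptotics of Variable-Length Compression Allowing Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai, Yavas, and Tan determined the third-order term of the minimum average codeword length of a memoryless source when codes need not be prefix-free and errors are permitted. Their proof passes through fixed-length compression and uses moderate deviations and strong large deviations. We give a direct proof. Two elementary estimates show that the optimal codeword length is within bounded $L^1$ distance of the information density minus $\frac12\log n$. The only result used without proof is the classical mean central limit theorem. The argument needs only a finite third moment in place of Cramér's condition. It covers the zero-error case on countable alphabets and bounds the remainder explicitly, uniformly in the error probability.

## I. Introduction

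A variable-length code can compress a source below its entropy if the decoder is allowed to fail. Han [1] studied prefix-free codes with vanishing error probability. Koga and Yamamoto [2] showed that a fixed error probability $\varepsilon$ lowers the optimal rate of a memoryless source $X$ to $(1-\varepsilon)H(X)$.

Let $L^*(\varepsilon\mid X^n)$ be the minimum average codeword length at blocklength $n$ when no prefix condition is imposed. For a finitely supported, nonuniform source, Szpankowski and Verdú [3] proved that

$$L^*(0\mid X^n)=nH(X)-\tfrac12\log n+\mathrm O(1).\tag{1}$$

For general $\varepsilon$, Kostina, Polyanskiy, and Verdú [4] determined $L^*(\varepsilon\mid X^n)$ up to $\mathrm O(\log n)$. Under Cramér's condition, Sakai, Yavas, and Tan [5] identified the logarithmic term for $0<\varepsilon\le1$:

$$L^*(\varepsilon\mid X^n)=n(1-\varepsilon)H(X)-\sqrt{nV(X)}\,f_{\mathrm G}(\varepsilon)-\frac{1-\varepsilon}{2}\log n+\mathrm O(1).\tag{2}$$

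Here $V(X)$ is the varentropy, and $f_{\mathrm G}(\varepsilon)$ is the standard Gaussian density at its $\varepsilon$-quantile.

### A. Contributions of This Study

We prove (1) and (2) by one short argument.

The proof in [5] approximates $L^*(\varepsilon\mid X^n)$ by an integral of the fixed-length limit over the error probability. It must then expand that limit at error probabilities polynomially close to zero and one. This requires inverting a moderate deviations theorem and extending the Bahadur–Rao theorem to $\sigma$-finite measures and moving thresholds.

We avoid these steps by using the fact that $L^*(\varepsilon\mid X^n)$ is a $1$-Lipschitz functional, in the $L^1$ norm, of the optimal zero-error codeword length. It is therefore enough to approximate this length by a Gaussian on average. No tail asymptotics are needed, and neither lattice sources nor $\varepsilon=0$ need separate treatment.

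### B. Related Works

*1) Codeword Length and Information Density:* The closest argument to ours is that of [4, Theorem 2]. It combines the variational formula (4) below with the fact, used by Wyner [6], that the optimal length never exceeds the information density. Together with (1), it places the third-order term of a finite source between $-\frac12\log n$ and $0$. We borrow this comparison, but first shift the information density by $\frac12\log n$ and show that the remaining difference is bounded in $L^1$.

*2) Lower Bounds for One-to-One Codes:* Alon and Orlitsky [7] bound the gap between entropy and average length by the entropy of the length, which they compare with that of a geometric law. Our Lemma 3 is this idea in Kraft-sum form, with a two-sided geometric weight centered at the source entropy.

*3) Counting by Change of Measure:* Writing the number of likely sequences as an exponentially weighted expectation is standard; see Strassen [8], Kontoyiannis and Verdú [9], and the recent discussion by Tan [10]. Such expectations are usually bounded pointwise by the Berry–Esseen theorem, as in [11, Lemma 47]. Our Lemma 4 starts from the same identity. We need only an averaged bound, which follows from a Gaussian coupling.

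### C. Paper Organization

Section II fixes notation and states the mean central limit theorem. Section III describes the coding problem and the main result, which is proved in Section IV. Section V concludes. For completeness, the Appendix proves a known formula for the optimal average length.

## II. Preliminaries

### A. Random Variables and Discrete Memoryless Sources

Logarithms are to the base $2$, and $u^+:=\max\{u,0\}$. For a random variable (r.v.) $X$ on a finite or countably infinite alphabet, let $\iota(X):=-\log P_X(X)$ and

$$H(X):=\mathbb E[\iota(X)],\qquad V(X):=\operatorname{Var}(\iota(X)),\qquad T(X):=\mathbb E|\iota(X)-H(X)|^3 .$$

We write $X^n$ for $n$ i.i.d. copies of $X$. As in [5], we assume throughout that $V(X)>0$.

**Definition 1.** A source $X$ satisfies *Cramér's condition* if its Rényi entropy of some order $0<\alpha<1$ is finite, that is, if

$$\sum_x P_X(x)^\alpha=\mathbb E\big[2^{(1-\alpha)\iota(X)}\big]<\infty.\tag{3}$$

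**Remark 1.** Since $\iota(X)\ge0$, condition (3) implies $T(X)<\infty$. Every finitely supported source satisfies (3).

Fix $0\le\varepsilon\le1$. A *weight* is a $[0,1]$-valued r.v. $\theta$ on the underlying probability space with $\mathbb E[\theta]=1-\varepsilon$. For an integrable r.v. $Z$, define

$$C_\varepsilon(Z):=\inf_{\theta}\mathbb E[\theta Z],\tag{4}$$

where the infimum is over all weights. This is the expected $\varepsilon$-cutoff, written $\mathbb E[\langle Z\rangle_\varepsilon]$ in [4], [5]. Since $0\le\theta\le1$,

$$|C_\varepsilon(Z)-C_\varepsilon(Z')|\le\mathbb E|Z-Z'|.\tag{5}$$

The infimum is attained by a *threshold weight* $\theta_Z$. For $0<\varepsilon<1$, let $\eta$ be a $(1-\varepsilon)$-quantile of $Z$. Set $\theta_Z=1$ on $\{Z<\eta\}$ and $\theta_Z=0$ on $\{Z>\eta\}$. On $\{Z=\eta\}$, choose a constant value that makes $\mathbb E[\theta_Z]=1-\varepsilon$. Every weight $\theta$ satisfies $(\theta-\theta_Z)(Z-\eta)\ge0$, and taking expectations gives $\mathbb E[\theta Z]\ge\mathbb E[\theta_Z Z]$. For $\varepsilon=0$ or $1$, every weight equals $1-\varepsilon$ almost surely, and we take $\eta=+\infty$ or $-\infty$, respectively.

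### B. Gaussian Distributions

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. Put $f_{\mathrm G}(\varepsilon):=\varphi(\Phi^{-1}(\varepsilon))$ for $0<\varepsilon<1$, and $f_{\mathrm G}(0)=f_{\mathrm G}(1):=0$. Using the threshold weight, the identity $\int_{-\infty}^z u\varphi(u)\,\mathrm du=-\varphi(z)$, and the symmetry of $\varphi$, we get

$$C_\varepsilon(Z)=(1-\varepsilon)a-\sigma f_{\mathrm G}(\varepsilon)\qquad\text{if } Z\sim\mathcal N(a,\sigma^2).\tag{6}$$

The following *mean central limit theorem* goes back to Esseen [12]. We quote a version with an explicit constant, although any constant would suffice for (1) and (2).

**Lemma 1** (Goldstein [13, Theorem 1.1])**.** *Let $Z_1,\dots,Z_n$ be i.i.d. with mean zero, variance $v>0$, and finite third absolute moment. The distribution function $F_n$ of $(Z_1+\dots+Z_n)/\sqrt{nv}$ satisfies*

$$\int_{\mathbb R}|F_n(t)-\Phi(t)|\,\mathrm dt\le\frac{\mathbb E|Z_1|^3}{v^{3/2}\sqrt n}.$$

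## III. Variable-Length Compression

### A. The Optimal Code Revisited

Let $\{0,1\}^*$ be the set of finite binary strings, including the empty string, and let $\ell(\cdot)$ denote length. Let $Y$ be a r.v. with finite entropy on a countable alphabet $\mathcal Y$.

**Definition 2.** A *code* is a pair of random maps $\mathsf f:\mathcal Y\to\{0,1\}^*$ and $\mathsf g:\{0,1\}^*\to\mathcal Y$, independent of $Y$. The quantity $L^*(\varepsilon\mid Y)$ is the infimum of $\mathbb E[\ell(\mathsf f(Y))]$ over all codes with $\mathbb P\{\mathsf g(\mathsf f(Y))\ne Y\}\le\varepsilon$.

List the support of $Y$ as $y_1,y_2,\dots$ in order of nonincreasing probability, and let $\gamma(y_j):=j$ be the rank. Define the information density and the optimal zero-error codeword length by

$$S:=-\log P_Y(Y),\qquad L:=\lfloor\log\gamma(Y)\rfloor .$$

Since $jP_Y(y_j)\le1$, we have $0\le L\le S$.

**Lemma 2** ([4, Section II-A])**.** *For every $0\le\varepsilon\le1$, we have $L^*(\varepsilon\mid Y)=C_\varepsilon(L)$.*

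*Proof:* See the Appendix. ∎

### B. Main Result

**Theorem 1.** *Suppose that $V(X)>0$ and $T(X)<\infty$, and let $\rho:=T(X)/V(X)$. For every $n\ge1/V(X)$ and every $0\le\varepsilon\le1$,*

$$\left|L^*(\varepsilon\mid X^n)-n(1-\varepsilon)H(X)+\sqrt{nV(X)}\,f_{\mathrm G}(\varepsilon)+\frac{1-\varepsilon}{2}\log\big(nV(X)\big)\right|\le\rho+2\log(1+\rho)+11.\tag{7}$$

By Remark 1, Theorem 1 gives (2) for $0<\varepsilon\le1$ under Cramér's condition, and it gives (1) for finitely supported sources. These are the two assertions of [5, Theorem 3].

The plan of the proof is as follows. Let $Y=X^n$, $\sigma=\sqrt{nV(X)}$, and $R=L-S+\log\sigma$. We bound $\mathbb E[R]$ from below and $\mathbb E[2^R]$ from above, which together bound $\mathbb E|R|$. By Lemma 1, $S$ is within bounded $L^1$ distance of a Gaussian $G$. Hence $L$ is within bounded $L^1$ distance of $G-\log\sigma$, and (5) and (6) finish the proof. The third-order term carries the factor $1-\varepsilon$ because every weight has mean $1-\varepsilon$.

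## IV. Proof of Theorem 1

### A. Two One-Shot Estimates

In this subsection, $Y$ is any discrete r.v. with finite entropy and $1\le V(Y)<\infty$. Write

$$\mu:=H(Y),\qquad\sigma:=\sqrt{V(Y)},\qquad R:=L-S+\log\sigma .$$

**Lemma 3.** $\mathbb E[R]\ge-7$.

*Proof:* Let $d:=\mathbb E[S-L]\in[0,\mu]$ and $m:=d+\sigma\ge1$. Since $L\le S$,

$$\mathbb E|L-\mu|\le d+\mathbb E|S-\mu|\le m.$$

Therefore,

$$2^{d-1}\overset{\text{(a)}}{\le}\mathbb E\Big[2^{S-L-|L-\mu|/m}\Big]\overset{\text{(b)}}{\le}\sum_{k\ge0}2^{-|k-\mu|/m}\le\frac{2}{1-2^{-1/m}}\overset{\text{(c)}}{\le}4m,$$

where

- (a) is Jensen's inequality,
- (b) holds because $2^S=1/P_Y(Y)$ and at most $2^k$ symbols have $\lfloor\log\gamma(y)\rfloor=k$, and
- (c) uses $1-2^{-u}\ge u/2$ for $0\le u\le1$.

Thus $2^d\le16\max\{d,\sigma\}$. If $d\le\sigma$, then $d\le\log\sigma+4$. Otherwise $2^d\le16d$, which forces $d<7$. In both cases, $\mathbb E[R]=\log\sigma-d\ge-7$. ∎

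**Lemma 4.** *Let $G\sim\mathcal N(\mu,\sigma^2)$ be defined on the same probability space as $Y$, and let $w:=\mathbb E|S-G|$. Then $\mathbb E[2^R]\le4w+3$.*

*Proof:* Let $(Y',S',G')$ be an independent copy of $(Y,S,G)$. For $y$ in the support of $Y$ and $s=-\log P_Y(y)$,

$$\gamma(y)P_Y(y)\le\sum_{y':\,P_Y(y')\ge P_Y(y)}P_Y(y')\,\frac{P_Y(y)}{P_Y(y')}\le\mathbb E\big[2^{-|s-S'|}\big].$$

Averaging over $y$ gives $\mathbb E[2^{L-S}]\le\mathbb E[2^{-|S-S'|}]$.

Put $\Delta:=|S-G|$ and $\Delta':=|S'-G'|$. By the triangle inequality, $|S-S'|\ge(|G-G'|-2\max\{\Delta,\Delta'\})^+$, so

$$2^{-|S-S'|}\le2^{-(|G-G'|-2\Delta)^+}+2^{-(|G-G'|-2\Delta')^+}.$$

The two terms on the right have the same expectation. The r.v. $G'$ is independent of $(G,\Delta)$, and its density is at most $1/(2\sigma)$. Integrating over $G'$ first,

$$\mathbb E\big[2^{L-S}\big]\le\frac1\sigma\,\mathbb E\left[\int_{\mathbb R}2^{-(|u|-2\Delta)^+}\,\mathrm du\right]=\frac{4w+2/\ln2}{\sigma}\le\frac{4w+3}{\sigma}.$$

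Multiplying by $\sigma$ proves the lemma. ∎

### B. Completion of the Proof

Take $Y=X^n$, so that $\mu=nH(X)$ and $\sigma=\sqrt{nV(X)}\ge1$. Since $L^*(\varepsilon\mid Y)$ depends only on the law of $Y$, we may generate $Y$ from a r.v. $U$ uniform on $(0,1)$. Cut $(0,1)$ into consecutive intervals of lengths $P_Y(y_1),P_Y(y_2),\dots$, and set $Y=y_j$ when $U$ lies in the $j$th interval. Let $G:=\mu+\sigma\Phi^{-1}(U)$.

Both $S$ and $G$ are nondecreasing functions of $U$. Hence, for each $t$, one of the events $\{S\le t\}$ and $\{G\le t\}$ contains the other. Moreover, $S$ is distributed as a sum of $n$ i.i.d. copies of $\iota(X)$. Lemma 1 therefore gives

$$w=\int_{\mathbb R}\mathbb E\big|\mathbf 1\{S\le t\}-\mathbf 1\{G\le t\}\big|\,\mathrm dt=\int_{\mathbb R}\big|\mathbb P\{S\le t\}-\mathbb P\{G\le t\}\big|\,\mathrm dt\le\frac{\sigma\,T(X)}{V(X)^{3/2}\sqrt n}=\rho.\tag{8}$$

Next, $|R|=2R^+-R\le2\log(1+2^R)-R$. By Jensen's inequality and Lemmas 3 and 4,

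$$\mathbb E|R|\le2\log(4w+4)+7=2\log(1+w)+11.$$

Since $L-(G-\log\sigma)=(S-G)+R$, Lemma 2 and (5) yield

$$\big|L^*(\varepsilon\mid Y)-C_\varepsilon(G-\log\sigma)\big|\le w+2\log(1+w)+11.\tag{9}$$

By (6),

$$C_\varepsilon(G-\log\sigma)=(1-\varepsilon)(\mu-\log\sigma)-\sigma f_{\mathrm G}(\varepsilon).$$

Substituting this and (8) into (9) gives (7). ∎

## V. Concluding Remarks

Expansions (1) and (2) both follow from the estimate $\mathbb E|L-S+\frac12\log n|=\mathrm O(1)$, which does not involve the error probability.

Memorylessness was used only in (8). Inequality (9) holds for every discrete source $Y$ with finite entropy and $1\le V(Y)<\infty$, where $w$ is the $L^1$ distance between the distribution functions of $S$ and $\mathcal N(\mu,\sigma^2)$. For a source with memory, a bound on this one distance is thus enough to obtain the third-order expansion.

## Appendix: Proof of Lemma 2

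Let $\theta_L$ be the threshold weight of $L$, with threshold $\eta$. It is a function of $Y$, and $C_\varepsilon(L)=\mathbb E[\theta_LL]$.

*Achievability:* List $\{0,1\}^*$ in order of length, so that the $j$th string has length $\lfloor\log j\rfloor$. Given $Y$, the encoder sends the $\gamma(Y)$th string with probability $\theta_L$ and the empty string otherwise. The decoder maps the $j$th string to $y_j$, and unused strings arbitrarily. The error probability is at most $\mathbb E[1-\theta_L]=\varepsilon$, and the average length is $\mathbb E[\theta_LL]$.

*Converse:* Take any code with error probability at most $\varepsilon$, and an integer $k\ge0$. The decoder maps the strings of length at most $k$ onto a set of at most $2^{k+1}-1$ symbols. This set is independent of $Y$, so it contains $Y$ with probability at most $\mathbb P\{\gamma(Y)<2^{k+1}\}=\mathbb P\{L\le k\}$. Correct decoding requires that $Y$ lie in this set or that $\ell(\mathsf f(Y))>k$. Hence

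$$\mathbb P\{\ell(\mathsf f(Y))>k\}\ge\big(1-\varepsilon-\mathbb P\{L\le k\}\big)^+\ge\mathbb E\big[\theta_L\mathbf 1\{L>k\}\big].$$

The second inequality holds because the last expectation equals $1-\varepsilon-\mathbb P\{L\le k\}$ if $k<\eta$, and equals $0$ if $k\ge\eta$. Summing over $k\ge0$ gives $\mathbb E[\ell(\mathsf f(Y))]\ge\mathbb E[\theta_LL]$. ∎
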